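\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\aff}{\operatorname{aff}}

\title{The Localized Union-of-Balls Bifiltration via Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kerber and S\"ols showed that a union of balls, restricted to a growing ball
around a center $q$, has an exact simplicial description that can be computed
in time linear in the size of the Delaunay triangulation. We give a short
proof of this result and of the Structure Theorem behind it. Their minimizing
path in a Voronoi polytope is the nearest-point projection of a single line
segment. In the parameter of that segment, each face is visited during one
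interval, which is given by explicit linear inequalities. The algorithm
solves these inequalities and links adjacent intervals.
\end{abstract}

\section{Introduction}
Multi-parameter persistent homology studies data through families of spaces
that grow with several parameters. To compute with such a family, one replaces
it by a simplicial complex and records when each simplex is present. For two
parameters, this record is the \emph{entry curve} of the simplex. In many
constructions it is a staircase, but Kerber and S\"ols~\cite{ks} found a
natural one where it is curved and can still be computed exactly.

\paragraph{Localized bifiltrations.}
Write $B_s(x)$ for the closed ball with center $x$ and squared radius $s$.
The \emph{absolute localized bifiltration} of a finite set $P\subset\R^d$ of
\emph{sites} and a point $q\in\R^d$ consists of the spaces
\[
L_{s,r}=B_r(q)\cap\bigcup_{p\in P}B_s(p).
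\]
It is modeled by subcomplexes of the Delaunay triangulation of $P$. The main
theorem of~\cite{ks} says that, for fixed $d$ and sites in general position,
the entry curves of all $N$ Delaunay simplices can be obtained from the
triangulation in $O(N)$ time. It rests on a Structure Theorem: for a convex
polytope $V$, the point of $V\cap B_s(p)$ closest to $q$ traces a polygonal
path as $s$ grows.

\paragraph{Contributions.}
We reprove both statements (Theorems~8 and~9 of~\cite{ks}) under the same
hypotheses, as Theorems~\ref{thm:structure} and~\ref{thm:main} below. We rely
only on three textbook facts about polytopes, which we state in full.

The original proof parameterizes the path by $s$. It establishes monotonicity
and continuity by separate arguments, and locates the path using a dimension
reduction, a Face Lemma and a Bridge Lemma. This yields a collection of
segments that \emph{contains} the path. The algorithm therefore has to
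subdivide these segments, assemble them into a graph, find the endpoints of
the path, and search the graph by steepest descent, breaking ties with second
derivatives.

We instead move a point along the segment $\overline{pq}$ and project it to
$V$. A one-line identity shows that this gives the same path. Continuity is
inherited from the projection, and monotonicity and the shape of the entry
curve can be read off one formula. Moreover, each face now has an \emph{exact}
local description of its part of the path, so there is nothing left to search
for. The formula also shows that all bounded pieces of all entry curves are
scaled translates of arcs of one parabola.

The separate results of~\cite{ks} on a relative variant in the plane are not
treated here.

\paragraph{Related work.}
The setting is that of~\cite{ks}, which contains the only earlier proof of the
main theorem that we know. We keep two ideas from it: testing only the
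co-facets of a simplex, and bounding the total work by counting faces instead
of co-faces.

Our tools are classical in optimization. Carrizosa, Conde, Fern\'andez and
Puerto~\cite{ccfp} showed that the Pareto optimal points of a closed convex
set, with respect to the distances to given points, are the projections of the
convex hull of those points; see also~\cite[Section~3.2.2]{abot}.
Lemma~\ref{lem:projection} is one direction of this for two points.
Lemma~\ref{lem:interval} is the basic observation of parametric quadratic
programming, going back to the critical lines of Markowitz~\cite{markowitz};
geometrically, it intersects a segment with the cells of Robinson's normal
manifold~\cite{robinson}. We prove both lemmas in a few lines. Bauer and
Edelsbrunner~\cite{be} characterize smallest empty circumspheres by signs of
multipliers, and Lemma~\ref{lem:local} is a parametric version of their
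criterion. What we add is the application of these ideas to entry curves and
the resulting linear-time algorithm.

\section{The absolute case}

\paragraph{Localized alpha complexes.}
For a non-empty $\sigma\subseteq P$, the \emph{Voronoi polytope} $V_\sigma$
consists of the points for which every element of $\sigma$ is a nearest site.
The \emph{Delaunay simplices} are the sets $\sigma$ with
$V_\sigma\neq\emptyset$. A \emph{co-facet} of $\sigma$ is a Delaunay simplex
obtained by adding one site to $\sigma$.

As in~\cite{ks}, \emph{general position} means that a $k$-sphere with
$1\leq k\leq d-1$ contains at most $k+2$ sites. A Delaunay simplex spanning an
affine space of dimension $j\geq 1$ lies on a $(j-1)$-sphere, and so has at
most $j+1$ vertices. Hence Delaunay simplices are affinely independent, which
is all that we will use.

The \emph{active region} of a Delaunay simplex $\sigma$ is
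\[
R_\sigma:=\{(s,r)\mid V_\sigma\cap B_s(p)\cap B_r(q)\neq\emptyset\},
\]
where the choice of $p\in\sigma$ does not matter. Its boundary in $\R^2$ is
the \emph{entry curve} of $\sigma$. The simplices with $(s,r)\in R_\sigma$
form the \emph{localized alpha complex}, which models $L_{s,r}$ by the Nerve
Theorem~\cite{bkrr}. Our task is to list the arcs of each entry curve in
order.

\paragraph{Nearest points.}
Let $V\subseteq\R^d$ be a non-empty polytope, given by finitely many affine
constraints $h_i\leq 0$. It may be unbounded or of lower dimension. Faces are
non-empty, and $V$ counts as a face of itself. We recall three standard facts;
see \cite[Chapter~8]{schrijver} and \cite[Chapter~A]{hl}.
\begin{itemize}
\item[(F1)] Grouping the points of $V$ by the set of constraints that are
tight at them partitions $V$ into the relative interiors $F^\circ$ of its
faces $F$. The constraints tight on $F^\circ$, read as equations, define the
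affine hull $\aff F$.
\item[(F2)] Every $m\in\R^d$ has a unique nearest point in $V$, which depends
continuously on $m$.
\item[(F3)] A point $x\in F^\circ$ is the nearest point to $m$ if and only if
$m-x$ lies in the \emph{normal cone} $C_F$, the set of non-negative
combinations of the gradients of the constraints tight at $x$.
\end{itemize}
Fact (F3) is the Karush--Kuhn--Tucker condition for affine constraints. By
(F1), the cone $C_F$ is orthogonal to $\aff F$.

\paragraph{Minimizing paths.}
Fix such a polytope $V$ and arbitrary points $p,q\in\R^d$. For $t\in[0,1]$,
let $x_t$ be the point of $V$ nearest to
\[
m_t:=(1-t)p+tq,
\]
and set $s_t:=\|x_t-p\|^2$ and $r_t:=\|x_t-q\|^2$; see
Figure~\ref{fig:example}. All three are continuous in $t$ by (F2). The points
$x_0$ and $x_1$ are the points of $V$ nearest to $p$ and to $q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!15] (-0.7,-0.5) rectangle (1,2.5);
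\draw (1,-0.5)--(1,2.5);
\draw[dashed] (0,0)--(2,2);
\draw[dotted] (2,2)--(1,2);
\draw[dotted] (1.55,1.55)--(1,1.55);
\draw[blue,very thick] (0,0)--(1,1)--(1,2);
\fill (0,0) circle (1.3pt) node[below] {$p=x_0$};
\fill (2,0) circle (1.3pt) node[below] {$v$};
\fill (2,2) circle (1.3pt) node[right] {$q$};
\fill (1.55,1.55) circle (1.3pt) node[below right] {$m_t$};
\fill (1,1.55) circle (1.3pt) node[left] {$x_t$};
\fill (1,2) circle (1.3pt) node[left] {$x_1$};
\node at (-0.3,2.1) {$V$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=0.36]
\draw[->] (0,0)--(9.5,0) node[right] {$s$};
\draw[->] (0,0)--(0,10.5) node[left] {$r$};
\draw[blue,very thick] (0,10)--(0,8);
\draw[blue,very thick] plot[domain=0:0.5] ({8*\x*\x},{8*(1-\x)*(1-\x)});
\draw[blue,very thick] plot[domain=0.5:1] ({1+4*\x*\x},{1+4*(1-\x)*(1-\x)});
\draw[blue,very thick] (5,1)--(9,1);
\fill (0,8) circle (5pt) node[right] {$t=0$};
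\fill (2,2) circle (5pt) node[above right] {$t=\frac12$};
\fill (5,1) circle (5pt) node[above right] {$t=1$};
\end{tikzpicture}
\caption{Left: the Voronoi polytope $V$ of $p=(0,0)$ when the only other site
is $v=(2,0)$, and the projection (blue) of $\overline{pq}$ for $q=(2,2)$.
Right: the entry curve of $p$. Here $(s_t,r_t)$ equals $(8t^2,8(1-t)^2)$ on
$[0,\frac12)$ and $(1+4t^2,1+4(1-t)^2)$ on $[\frac12,1]$.}
\label{fig:example}
\end{figure}

\begin{lemma}[Projection lemma]
\label{lem:projection}
The point $x_t$ is the unique point of $V\cap B_{s_t}(p)$ closest to $q$.
\end{lemma}
\begin{proof}
Expanding the squares shows that, for every $x\in\R^d$,
\[
(1-t)\|x-p\|^2+t\|x-q\|^2=\|x-m_t\|^2+t(1-t)\|p-q\|^2.
\]
So a point of $V$ that is at least as close as $x_t$ to both $p$ and $q$ is
also at least as close to $m_t$, and therefore equals $x_t$.
\end{proof}

For a face $F$, let $p_F$ and $q_F$ be the orthogonal projections of $p$ and
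$q$ to $\aff F$. The orthogonal projection of $m_t$ is then
$y_t:=(1-t)p_F+tq_F$. We collect the times at which $F$ is visited in
\[
T_F:=\{t\in[0,1]\mid x_t\in F^\circ\}.
\]
In what follows, intervals need not be closed, and may be empty or single
points.

\begin{lemma}[Interval lemma]
\label{lem:interval}
A value $t\in[0,1]$ lies in $T_F$ if and only if $y_t\in F^\circ$ and
$m_t-y_t\in C_F$. The set $T_F$ is an interval, on which $x_t=y_t$.
\end{lemma}
\begin{proof}
If $x_t\in F^\circ$, then $m_t-x_t\in C_F$ by (F3). This vector is thus
orthogonal to $\aff F$, so $x_t=y_t$ and both conditions hold. Conversely, the
two conditions give $x_t=y_t\in F^\circ$ by (F3). They define an interval
because $F^\circ$ and $C_F$ are convex, and $y_t$ and $m_t$ are affine in $t$.
\end{proof}

With $\delta_F:=\|p_F-q_F\|^2$, the Pythagorean Theorem now gives
\begin{equation}
\label{eq:arc}
s_t=\|p-p_F\|^2+\delta_F\,t^2,\qquad
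r_t=\|q-q_F\|^2+\delta_F\,(1-t)^2\qquad\text{for }t\in T_F.
\end{equation}
The finitely many intervals $T_F$ partition $[0,1]$. Hence the continuous
function $t\mapsto s_t$ is non-decreasing and maps $[0,1]$ onto $[s_0,s_1]$.

Following~\cite{ks}, the \emph{minimizing path} $\gamma:[s_0,s_1]\to V$ sends
$s$ to the point of $V\cap B_s(p)$ closest to $q$, and the \emph{bridge} of a
face $F$ is $F\cap\overline{p_Fq_F}$.

\begin{theorem}[Structure Theorem]
\label{thm:structure}
The map $\gamma$ is continuous and injective, and leads from $x_0$ to $x_1$.
It traces a polygonal chain that is contained in the bridges of the faces of
$V$ and has at most one segment for each face.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:projection}, $\gamma(s_t)=x_t$ for all $t$. So $\gamma$ is
the inverse of the continuous map $x\mapsto\|x-p\|^2$ from the compact set
$\{x_t\mid t\in[0,1]\}$ onto $[s_0,s_1]$, and hence is continuous and
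injective. By Lemma~\ref{lem:interval}, the point $x_t$ moves affinely within
the bridge of $F$ while $t$ runs through $T_F$.
\end{proof}

\paragraph{Entry curves.}
The same parameter describes the entry curve.

\begin{corollary}
\label{cor:entry}
Let $\sigma$ be a Delaunay simplex, $V=V_\sigma$ and $p\in\sigma$. The entry
curve of $\sigma$ consists of the vertical ray above $(s_0,r_0)$, the curve
$(s_t,r_t)_{t\in[0,1]}$, and the horizontal ray to the right of $(s_1,r_1)$.
On each non-empty $T_F$, the curve is the parabolic arc or single point given
by~\eqref{eq:arc}.
\end{corollary}
\begin{proof}
The set $V\cap B_s(p)$ is non-empty exactly for $s\geq s_0$. Let $\varphi(s)$
be its squared distance to $q$, so that
$R_\sigma=\{(s,r)\mid s\geq s_0,\ r\geq\varphi(s)\}$. This distance is
attained at $\gamma(s)$ for $s\leq s_1$ and at $x_1$ for $s\geq s_1$. Thus
$\varphi$ is continuous, $\varphi(s_t)=r_t$, and $\varphi(s)=r_1$ for
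$s\geq s_1$. The boundary of $R_\sigma$ is therefore the graph of $\varphi$
together with the vertical ray.
\end{proof}

\paragraph{Algorithm.}
We still have to compute the intervals and put them in order. Keep
$V=V_\sigma$ and $p\in\sigma$. For a site $v$, the function
\[
h_v(x):=\|x-p\|^2-\|x-v\|^2
\]
is affine with gradient $2(v-p)$, and $V_\sigma$ is given by $h_v\leq 0$ for
$v\in P$ and $-h_v\leq 0$ for $v\in\sigma$. For a Delaunay simplex
$\tau\supseteq\sigma$, let $V_\tau^\circ$ be the set of points whose nearest
sites are exactly those in $\tau$. By (F1), the non-empty sets $V_\tau^\circ$
are the relative interiors of the faces of $V_\sigma$, with affine hulls
$E_\tau:=\{x\mid h_v(x)=0\text{ for all }v\in\tau\}$. So the intervals we need
are
\[
T(\sigma,\tau):=\{t\in[0,1]\mid x_t\in V_\tau^\circ\}.
\]
Let $y_t$ be the orthogonal projection of $m_t$ to $E_\tau$. As $\tau$ is
affinely independent, the vectors $v-p$ with $v\in\tau\setminus\{p\}$ form a
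basis of the space orthogonal to $E_\tau$. Hence
\[
m_t-y_t=\sum_{v\in\tau\setminus\{p\}}\lambda_v(t)\,(v-p)
\]
with unique coefficients $\lambda_v(t)$, which are affine in $t$.

\begin{lemma}[Locality lemma]
\label{lem:local}
The interval $T(\sigma,\tau)$ is the set of solutions $t\in[0,1]$ of the linear
inequalities
\begin{itemize}
\item[(a)] $h_v(y_t)<0$ for every co-facet $\tau\cup\{v\}$ of $\tau$,
\item[(b)] $\lambda_v(t)\geq 0$ for every $v\in\tau\setminus\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
We show that (a) is equivalent to $y_t\in V_\tau^\circ$, that is, to the set
$S:=\{v\in P\setminus\tau\mid h_v(y_t)\geq 0\}$ being empty. If $S$ is empty,
(a) holds. If not, walk straight from a point of $V_\tau$ to $y_t$, and stop
as soon as $h_v=0$ for some $v\in S$. We have not left $V_\tau$, because the
constraints of the sites outside $S$ hold at both ends of the segment. So
$\tau\cup\{v\}$ is a co-facet, and (a) fails.

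This settles the case $V_\tau^\circ=\emptyset$. Otherwise
$V_\tau^\circ=F^\circ$ for a face $F$ of $V_\sigma$, whose normal cone is
generated by the vectors $v-p$ for $v\in\tau$ and $p-v$ for $v\in\sigma$.
Hence (b) says that $m_t-y_t\in C_F$, and Lemma~\ref{lem:interval} applies.
\end{proof}

As in~\cite{ks}, we start from the Delaunay triangulation with its incidences,
and count arithmetic operations and comparisons at unit cost. A simplex has
fewer than $2^{d+1}$ faces, so the data of a pair $\sigma\subseteq\tau$ can be
kept in a table of constant size at $\tau$. The algorithm has three steps, in
which $\sigma,\tau,\rho$ range over Delaunay simplices.
\begin{enumerate}
\item For every pair $\sigma\subseteq\tau$, compute $T(\sigma,\tau)$ by
Lemma~\ref{lem:local}, noting which endpoints belong to it. If it contains
$0$, record it as the first interval of $\sigma$.
\item For every triple $\sigma\subseteq\tau\subsetneq\rho$, test whether
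$T(\sigma,\tau)$ and $T(\sigma,\rho)$ are non-empty and their union is an
interval. If so, set a pointer from the earlier one to the later one.
\item For every $\sigma$, follow the pointers from its first interval, and
report the arcs~\eqref{eq:arc} together with the two rays of
Corollary~\ref{cor:entry}.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Fix $d$. Given a point $q\in\R^d$ and the Delaunay triangulation, with $N$
simplices, of a finite set $P\subset\R^d$ in general position, the algorithm
returns the entry curves of all Delaunay simplices in $O(N)$ time.
\end{theorem}
\begin{proof}
For fixed $\sigma$, the non-empty intervals $T(\sigma,\tau)$ partition
$[0,1]$, so Step~2 links only consecutive ones. Conversely, take two
consecutive intervals. Their common endpoint $t$ lies in one of them, say
$T(\sigma,\rho)$, and in the closure of the other, $T(\sigma,\tau)$. Since
$V_\tau$ is closed, continuity gives $x_t\in V_\tau$. The nearest sites of
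$x_t$ are those in $\rho$, so $\tau\subsetneq\rho$, and Step~2 links the two
intervals. Step~3 thus visits all intervals in order, and its output is
correct by Corollary~\ref{cor:entry}.

For the running time, we charge the work to triples
$\sigma\subseteq\tau\subseteq\rho$. An inequality of type~(a) is charged to
$(\sigma,\tau,\tau\cup\{v\})$, and a test in Step~2 to $(\sigma,\tau,\rho)$.
The remaining work for a pair is linear algebra in dimension $d$ and the
output of at most one arc and two rays; it is charged to
$(\sigma,\tau,\tau)$. Every triple receives $O(1)$. Given $\rho$, we enumerate
the triples by assigning each of its at most $d+1$ vertices to $\sigma$,
$\tau\setminus\sigma$ or $\rho\setminus\tau$. So there are at most $3^{d+1}N$
triples.
\end{proof}

\section{Conclusion}
Using the position on $\overline{pq}$ as the parameter reduces the computation
of entry curves to linear inequalities in one variable. The algorithm needs no
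genericity assumption on $q$: a path that hits a low-dimensional face directly,
or a projection that rests at a Voronoi vertex for a while, is handled like
any other case. It also takes no square roots, so rational input gives rational
coefficients and breakpoints.

The relative variant in~\cite{ks} asks for the point of $V\cap B_s(p)$
\emph{farthest} from $q$. This is not a convex minimization problem, and
Lemma~\ref{lem:projection} does not cover it. We leave open whether a similar
change of parameter simplifies that case, or helps to extend it beyond the
plane.

\end{document}
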